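\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bm}{{\bf m}}
\newcommand{\be}{{\bf e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The Arveson--Douglas problem for $\Lambda$-commuting row contractions}
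\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A13; Secondary: 47B10, 46L65, 37H15}
\keywords{Multivariable operator theory, $\Lambda$-polyball, essential normality, Schatten class, noncommutative torus, small divisors}

\begin{abstract}
We ask whether a graded pure $\Lambda$-commuting tuple of finite rank is asymptotically doubly $\Lambda$-commuting. For one commuting row, this is the recently proved Arveson--Douglas conjecture. We show that, in the presence of a twist, the answer is governed by the arithmetic of $\Lambda$.

On regular $\Lambda$-polyballs with commutative rows we solve the problem completely: the answer is positive for all tuples if and only if every cross ratio of $\Lambda$ is a root of unity. For a single row of length $d\geq4$, the same condition is equivalent to the decay of the twisted commutators at the commutative rate $1/n$.

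For irrational twists, the qualitative and the quantitative forms of the conjecture separate. We prove that the twisted commutators are compact for every homogeneous left ideal in three variables and every twist, and for every quotient of dimension at most two in any number of variables and almost every twist. On the other hand, the Schatten class statement is false. One linear relation and a Liouville twist give compact commutators which lie in no Schatten class. For large $d$, Arveson's range $p>d$ fails for almost every twist between two commutative blocks of variables, one of which has at least three elements.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Graded quotients of the $\Lambda$-shift
\item[2.] Rational twists
\item[3.] The dichotomy on regular $\Lambda$-polyballs
\item[4.] Compactness for irrational twists
\item[5.] Failure of the Schatten class estimates
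\end{enumerate}
\quad References
}

\section*{Introduction}

Let $\Lambda=[\lambda_{ab}]$ be a $d\times d$ matrix with entries in the unit circle $\TT$ such that $\lambda_{aa}=1$ and $\lambda_{ba}=\overline{\lambda_{ab}}$. We call it a {\it twist}. Split $\{1,\ldots,d\}$ into nonempty {\it rows} $I_1,\ldots,I_k$. We consider operators $T_1,\ldots,T_d$ such that each $[T_a]_{a\in I_i}$ is a row contraction and $T_aT_b=\lambda_{ab}T_bT_a$. Our subject is the size of the {\it twisted commutators}
$$
C_{ab}:=T_a^*T_b-\overline{\lambda_{ab}}\,T_bT_a^*.
$$

Popescu \cite{Po} proved that the pure elements of the regular $\Lambda$-polyball are the compressions of multiples of a standard doubly $\Lambda$-commuting tuple $S$ to co-invariant subspaces. He also identified the quotient of $C^*(S)$ by the ideal generated by the row defects with a twisted tensor product of Cuntz algebras. Compression preserves $\Lambda$-commutativity, but it usually destroys the relations involving adjoints, on which the description of the $C^*$-algebra rests. One would like to know whether these relations survive asymptotically. We study this question for the {\it graded quotients} of the $\Lambda$-shift of finite multiplicity, which are defined in Section 1.

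For $k=1$ and $\lambda_{ab}=1$ the question is a central one in multivariable operator theory. Arveson \cite{Ar1}, \cite{Ar2} conjectured that $C_{ab}$ is in the Schatten class $\cS_p$ for $p>d$. Douglas \cite{Do} conjectured that $d$ can be replaced by the dimension of the quotient. After many partial results, among them \cite{GW}, \cite{Sh}, \cite{EE}, \cite{Wa}, both statements were proved in 2026 by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT1}; see \cite{DFT2} for nongraded submodules. These theorems concern commuting operators. The model theory of one twisted row is classical \cite{BB}, but we know of no earlier results on the corresponding conjecture.

The relevant invariants of $\Lambda$ are its {\it cross ratios}
$$
\kappa(a,a';b,b'):=\lambda_{ab}\lambda_{a'b'}\overline{\lambda_{ab'}\lambda_{a'b}},
$$
where $a,a'$ lie in a common row and so do $b,b'$. The two rows may coincide, and indices may be repeated. In particular, the {\it triangle products} $\lambda_{ab}\lambda_{bc}\lambda_{ca}$ of three distinct indices in one row are cross ratios. We say that $\Lambda$ is {\it rational} if all its cross ratios are roots of unity.

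In Section 2, we show that for a rational twist every graded quotient satisfies
\begin{equation}\tag{$*$}\label{star}
\|C_{ab}\|_{\bm}\leq \frac{C}{\sqrt{(m_i+1)(m_j+1)}},\qquad a\in I_i,\ b\in I_j,
\end{equation}
where $\|\cdot\|_\bm$ is the norm on the subspace of multidegree $\bm=(m_1,\ldots,m_k)$. This is deduced from an estimate for commuting variables, for which we claim no novelty. Degreewise estimates are the main tool of \cite{DFT1}, and Hilbert schemes and Gaussian division appear in \cite{DFT2}. We include a proof of the exact form that we need.

In Section 3, we prove the converse. Assume that the entries of each row commute, and let $\cJ_T$ be the ideal of $C^*(T)$ generated by the row defects. Theorem \ref{dichotomy} states that {\it $C_{ab}\in\cJ_T$ for all $a,b$ and all graded quotients if and only if $\Lambda$ is rational.} Thus, on $\Lambda$-polyballs, either the estimate \eqref{star} always holds or even the weakest form of the conjecture fails. For one row of length $d\geq4$, we show that rationality is necessary for \eqref{star} as well.

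The last two sections concern one row and irrational twists, where the reduction to commuting operators of finite multiplicity is no longer available. In Section 4, we prove that {\it if no triangle product is a root of unity, then all graded quotients of dimension at most two have compact twisted commutators} (Theorem \ref{compact}). Consequently, compactness holds for all homogeneous left ideals in three variables and all twists. The commutative case of this consequence is due to Guo and Wang \cite{GW}, and our starting point, like theirs, is a trace identity. The rest of the argument is different. We show that the density of states of the quotient is carried by curves in a simplex. We then show that this concentration forces singular values tending to zero to account for the whole Hilbert--Schmidt norm of the off-diagonal corners of the shift.

In Section 5, we prove that {\it the Schatten class conjecture is false for twisted row contractions} (Theorems \ref{Liouville} and \ref{ae}). If a triangle product is $e^{2\pi i\theta}$ and $\theta$ has irrationality exponent $\mu>2$, then one linear relation gives compact commutators which are not all in $\cS_p$ when $1\leq p<(d-2)\mu/2$. For Liouville $\theta$, no finite $p$ works. The failure is not confined to well approximable angles. When $d$ is large and the variables form two commutative blocks, one of length at least three, the range $p>d$ fails for almost every twist between the blocks.

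We leave open whether compactness holds for one row with an arbitrary irrational twist and quotients of arbitrary dimension.

\section{Graded quotients of the $\Lambda$-shift}

In this section, we fix the model and make some reductions. The letters $C,c$, when they are not indices, denote positive constants which may change from line to line.

Let $\cP_\Lambda$ be the algebra generated by $z_1,\ldots,z_d$ subject to $z_az_b=\lambda_{ab}z_bz_a$. It has no zero divisors, and the monomials $z^\alpha=z_1^{\alpha_1}\cdots z_d^{\alpha_d}$ form a basis. The multidegree $\bm$ of $z^\alpha$ is given by $m_i=\sum_{a\in I_i}\alpha_a$. Let $\cF_\Lambda$ be the completion of $\cP_\Lambda$ for the inner product in which the monomials are orthogonal and
$$
\|z^\alpha\|^2=\frac{\alpha!}{\bm!}.
$$
The {\it $\Lambda$-shift} is the tuple $L$ of left multiplications by the $z_a$. The operator $\sum_{a\in I_i}L_aL_a^*$ is the projection onto the multidegrees with $m_i\geq1$, and there $L_aL_a^*z^\alpha=(\alpha_a/m_i)z^\alpha$. A calculation on monomials shows that $L_a^*L_b=\overline{\lambda_{ab}}L_bL_a^*$ if $a,b$ lie in different rows, while in multidegree $\bm$
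\begin{equation}\label{ccr}
L_a^*L_b-\overline{\lambda_{ab}}L_bL_a^*=\frac{1}{m_i+1}\left(\delta_{ab}I-\overline{\lambda_{ab}}L_bL_a^*\right),\qquad a,b\in I_i.
\end{equation}

Let $\cE$ be a finite dimensional Hilbert space and let $M\subset\cP_\Lambda\otimes\cE$ be a left submodule which is graded by multidegree. Denote by $P$ the projection of $\cF_\Lambda\otimes\cE$ onto the closure of $M$, and set $Q=I-P$. The tuple $T_a=QL_a|_{M^\perp}$ is called a {\it graded quotient}. Set $H_a:=PL_aQ$. Since $QL_aP=0$, we have
\begin{equation}\label{CH}
C_{ab}=Q\left(L_a^*L_b-\overline{\lambda_{ab}}L_bL_a^*\right)Q-H_a^*H_b.
\end{equation}
Thus all our questions concern the operators $H_a$.

We say that {\it the rows are commutative} if $\lambda_{ab}=1$ whenever $a,b$ lie in the same row. In this case, $L$ is the compression of the standard tuple of \cite{Po} to the tensors that are symmetric in each row. The Berezin kernel of \cite[Section 4]{Po} realizes every pure element of the regular $\Lambda$-polyball with commutative rows and defect of finite rank on a co-invariant subspace of some $\cF_\Lambda\otimes\cE$. The graded quotients correspond to the graded co-invariant subspaces.

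Choose a base index $o_i\in I_i$ in each row. The {\it normalization} of $\Lambda$ is the twist
$$
\widetilde\lambda_{ab}:=\kappa(a,o_i;b,o_j),\qquad a\in I_i,\ b\in I_j.
$$
The base variables are central in $\cP_{\widetilde\Lambda}$.

\begin{lemma}\label{gauge}
There is a unitary operator $\cF_{\widetilde\Lambda}\to\cF_\Lambda$, diagonal on monomials and fixing the linear forms, which induces a bijection between graded submodules and preserves all the numbers $\|H_a\|_\bm$.
\end{lemma}

\begin{proof}
For $a\in I_i$, set $u_{aj}=\overline{\lambda_{ao_j}}\lambda_{o_io_j}$ if $i<j$, and $u_{aj}=\overline{\lambda_{ao_j}}$ if $i\geq j$. Define $\widetilde L_a$ to be $\prod_ju_{aj}^{m_j}L_a$ in multidegree $\bm$. For $b\in I_j$ we have $\lambda_{ab}u_{aj}\overline{u_{bi}}=\widetilde\lambda_{ab}$, so $\widetilde L$ is $\widetilde\Lambda$-commuting. The unitary $z^\alpha\mapsto\widetilde L_1^{\alpha_1}\cdots\widetilde L_d^{\alpha_d}1$ carries the $\widetilde\Lambda$-shift to $\widetilde L$. In each multidegree, $\widetilde L_a$ is a unimodular multiple of $L_a$, and the assertions follow.
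\end{proof}

We may also {\it delete variables}: if we add to $M$ all the monomials which contain one of the deleted variables, then any graded quotient in the remaining variables becomes a graded quotient in all of them.

Let $\cJ_T$ be the closed two-sided ideal of the unital $C^*$-algebra $C^*(T)$ generated by the row defects $I-\sum_{a\in I_i}T_aT_a^*$, $1\leq i\leq k$. Let $E_m$ be the projection of $M^\perp$ onto the multidegrees with $\min_im_i\geq m$.

\begin{lemma}\label{ideal}
An element $X\in C^*(T)$ belongs to $\cJ_T$ if and only if $\|XE_m\|\to0$.
\end{lemma}

\begin{proof}
Let $\Phi_i(X)=\sum_{a\in I_i}T_aXT_a^*$. Then $E_m=\prod_i\Phi_i^m(I)$, so $I-E_m\in\cJ_T$. Hence the condition is sufficient. Since $T_aE_m=E_mT_aE_m$ and $T_a^*E_m=E_{m-1}T_a^*E_m$, the elements which satisfy the condition form a closed two-sided ideal. This ideal contains the row defects.
\end{proof}

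\section{Rational twists}

In this section, we prove \eqref{star} for rational twists. We start with the commutative algebra $\cP=\CC[z_1,\ldots,z_d]$, a graded submodule $M\subset\cP\otimes\cE$, and the Fock norm
$$
\|f\|_F^2=\pi^{-d}\int_{\CC^d}|f(z)|^2e^{-|z|^2}dV(z).
$$
We divide locally with uniform bounds, patch as in H\"ormander's cohomology with bounds \cite[Section 7.6]{Ho}, and use a weighted reproducing formula of the type studied by Andersson \cite{An}. The idea of deriving essential normality from division is due to Shalit \cite{Sh} and, in local form, to Wang \cite{Wa}.

Let $\cV_n\subset\cP\otimes\cE$ consist of the elements of degree at most $n$. Let $\mathfrak X$ be the set of sequences $N=(N_n)_{n\geq0}$ of subspaces $N_n\subset\cV_n$ such that
$$
\dim N_n=\dim(M\cap\cV_n),\qquad N_n+\sum_az_aN_n\subset N_{n+1}.
$$
It is a compact subset of a product of Grassmannians. Every translate $M^v=\{f(\cdot+v):f\in M\}$ gives a point $(M^v\cap\cV_n)_n$ of $\mathfrak X$. Put $N_\infty=\bigcup N_n$, and $N_n=0$ for $n<0$. Given an integer $D$, set
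$$
K_j(N)=N_{D-j}\otimes{\textstyle\bigwedge^j}\CC^d\quad(0\leq j\leq d),\qquad K_{-1}(N)=\cE.
$$
For $w\in\CC^d$, define $\delta:K_j\to K_{j-1}$ by $\delta=\sum_a(w_a-z_a)\otimes\iota_a$ if $j\geq1$, where $\iota_a$ is contraction with the $a$-th basis vector, and by $\delta g=g(w)$ if $j=0$. We let $\delta$ act on functions of $w$.

\begin{lemma}\label{resolution}
There is $D$ such that, for every $N\in\mathfrak X$, the complex $\CC[w]\otimes K_\bullet(N)$ is exact in degrees $j\geq0$ and its last map has range $N_\infty$.
\end{lemma}

\begin{proof}
Homogenization turns $N$ into a graded submodule $N^h$ of $\CC[z_0,\ldots,z_d]\otimes\cE$, with a Hilbert function that does not depend on $N$. Only finitely many monomial submodules have this Hilbert function. Indeed, they form a compact set, and each of them is isolated because it is finitely generated. Graded Betti numbers do not decrease on passing to an initial submodule \cite[Section 8.3]{MS}. Hence there is $D$ such that $\operatorname{Tor}_j(N^h,\CC)_n=0$ for all $N$, all $j$, and all $n>D$.

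Let $K^{(n)}$ be the complex of polynomial functions defined with $n$ in place of $D$. Then $K^{(n)}/K^{(n-1)}$ is $\CC[w]$ tensored with the degree $n$ part of the Koszul complex of $N^h/z_0N^h$. Since $z_0$ is not a zero divisor on $N^h$, its homology is $\CC[w]\otimes\operatorname{Tor}_\bullet(N^h,\CC)_n$. Thus the inclusion of $K^{(D)}$ in $\bigcup_nK^{(n)}$ is an isomorphism in homology. The union is the augmented Koszul complex of the regular sequence $w_a-z_a$ on $N_\infty[w]$, which has the stated properties.
\end{proof}

Fix such a $D$. We call a holomorphic function $\gamma$ on a ball, with values in $K_j(N)$, {\it admissible} if either $j\geq0$ and $\delta\gamma=0$, or $j=-1$ and $\gamma$ is the image under $\delta$ of a holomorphic function.

\begin{lemma}\label{division}
For every $\rho>0$ there are $\rho'\in(0,\rho)$ and $C$ with the following property. If $N\in\mathfrak X$ and $\gamma$ is admissible on $B(0,\rho)$, then $\gamma=\delta u$ on $B(0,\rho')$, where $u$ is holomorphic and $\sup|u|\leq C\sup|\gamma|$.
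\end{lemma}

\begin{proof}
We use Douady's theorem on privileged neighborhoods \cite[\S7]{Dy}: given a finite free resolution of a coherent analytic sheaf near a point, there are arbitrarily small compact polycylinders, neighborhoods of the point, over which the complex of continuous sections that are holomorphic in the interior is split exact.

Fix $N$. Since rings of holomorphic germs are flat over $\CC[w]$, Lemma \ref{resolution} provides such a resolution. We obtain a polycylinder in $B(0,\rho)$, the corresponding Banach spaces $\cB_j$, and bounded maps $h:\cB_{j-1}\to\cB_j$ with $\delta h+h\delta=I$ on $\cB_j$ for $j\geq0$.

For $N'$ near $N$, identify $K_j(N')$ with $K_j(N)$ by orthogonal projection. The differential $\delta'$ of $N'$ is then close to $\delta$ in norm. Hence $G=\delta'h+h\delta'$ has an inverse of norm at most $2$ on each $\cB_j$, $j\geq0$, and it commutes with $\delta'$ in these degrees. Every $u\in\cB_j$, $j\geq0$, satisfies
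$$
u=\delta'G^{-1}hu+G^{-1}h\delta'u.
$$
It follows that cycles are boundaries, and that any boundary $\gamma$ equals $\delta'G^{-1}h\gamma$. This proves the assertion near $N$. Now use the compactness of $\mathfrak X$.
\end{proof}

\begin{proposition}\label{Fock}
There is $C$ such that $\dist_F(\partial f/\partial z_a,M)\leq C\|f\|_F$ for all $f\in M$.
\end{proposition}

\begin{proof}
For $g\in\cV_D$, put $|g|_w=\|g(\cdot+w)\|_F$. We use the same notation on $K_j(M)$, with the usual norm on $K_{-1}$. The norms $|\cdot|_v$ and $|\cdot|_w$ are uniformly equivalent when $|v-w|\leq1$. On $B(v,1)$, the weight $e^{-|w|^2/2}$ is comparable to the modulus of the holomorphic function $e^{-\langle w,v\rangle+|v|^2/2}$. Applying Lemma \ref{division} to $M^v$, we see that for $\rho\leq1$ it holds for $M$ on balls with any center $v$, for the norms $\sup|\gamma(w)|_we^{-|w|^2/2}$, with constants independent of $v$.

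Put $\rho_{-1}=1$ and $\rho_j=(\rho_{j-1}/2)'$. Take a smooth partition of unity $(\chi_v)$ formed by lattice translates of one function, with $\chi_v$ supported in $B(v,\rho_d/8)$. For lattice points $v_0,\ldots,v_j$ at mutual distances less than $\rho_d/4$, solve inductively
$$
\delta u_{v_0}=f,\qquad \delta u_{v_0\ldots v_j}=\sum_{l=0}^j(-1)^lu_{v_0\ldots\widehat{v_l}\ldots v_j}\quad\text{on }B(v_0,\rho_j).
$$
This is possible, with bounds, because the right-hand sides are admissible on $B(v_0,\rho_{j-1}/2)$. The $K_j(M)$-valued $(0,j)$-forms
$$
\Theta_j=\sum\chi_{v_0}\,\bar\partial\chi_{v_1}\wedge\cdots\wedge\bar\partial\chi_{v_j}\otimes u_{v_0\ldots v_j}
$$
satisfy $\delta\Theta_0=f$ and $\delta\Theta_{j+1}=\bar\partial\Theta_j$. Here $\delta$ and $\bar\partial$ act on different tensor factors and commute. Let $\tau$ contract the factor $\bigwedge^j\CC^d$ with the $(0,j)$-forms, their standard bases being dual, and set $\phi=\sum_j(-1)^j\tau\Theta_j$. Then $\phi$ takes values in $M\cap\cV_D$ and
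$$
|\phi(w)|_we^{-|w|^2/2}\leq C\sup_{w'\in B(w,3)}|f(w')|e^{-|w'|^2/2}.
$$
By the sub-mean value inequality,
\begin{equation}\label{analysis}
\int|\phi(w)|_w^2e^{-|w|^2}dV(w)\leq C\|f\|_F^2.
\end{equation}

For a function $\psi$ with polynomial values, define
$$
\cI(\psi)(z)=\pi^{-d}\int\psi(w)(z)\,e^{\langle z-w,w\rangle}dV(w).
$$
We claim that $\cI(\phi)=f$. If $\Psi$ is a $(0,j)$-form with values in $\cV_n\otimes\bigwedge^{j+1}\CC^d$ and with derivatives of at most exponential growth, then $\tau\bar\partial\Psi=\sum_a\partial_{\bar w_a}\tau\iota_a\Psi$. Integration by parts gives
\begin{equation}\label{parts}
\cI(\tau\bar\partial\Psi)=\cI(\tau\delta\Psi).
\end{equation}
Let $h_w$ be the standard Koszul homotopy of $\cP\otimes\cE\otimes\bigwedge^\bullet\CC^d$ centered at $w$. It is polynomial in $w$. Regarding now $f$ as a constant function with values in $\cP\otimes\cE$, set $\Psi_0=h_w(\Theta_0-f)$ and $\Psi_j=h_w(\Theta_j-\bar\partial\Psi_{j-1})$. By induction the arguments of $h_w$ are cycles, so
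$$
\Theta_0=f+\delta\Psi_0,\qquad\Theta_j=\bar\partial\Psi_{j-1}+\delta\Psi_j,\qquad\Psi_d=0.
$$
All derivatives of these forms grow at most exponentially, by the Cauchy estimates. Due to \eqref{parts}, the alternating sum telescopes, and $\cI(\phi)=\cI(f)=f$.

If $\psi$ has values in $\cV_D$, then
$$
|\cI(\psi)(z)|e^{-|z|^2/2}\leq C\int(1+|z-w|)^De^{-|z-w|^2/2}\,|\psi(w)|_we^{-|w|^2/2}dV(w).
$$
Young's inequality and \eqref{analysis} give $\|\cI(\partial_{z_a}\phi)\|_F\leq C\|f\|_F$. Finally,
$$
\partial_{z_a}f=\cI(\bar w_a\phi)+\cI(\partial_{z_a}\phi).
$$
The first term is a Bochner integral of multiples of $\phi(w)e^{\langle\cdot,w\rangle}$, so it lies in the closure of $M$.
\end{proof}

\begin{theorem}\label{rational}
If $\Lambda$ is rational, then every graded quotient satisfies \eqref{star}.
\end{theorem}

\begin{proof}
By \eqref{ccr} and \eqref{CH}, it suffices to prove that $\|H_a\|_\bm\leq C(m_i+1)^{-1/2}$ for $a\in I_i$. Assume first that all $\lambda_{ab}=1$. In multidegree $\bm$ we have $\|\cdot\|_F^2=\bm!\,\|\cdot\|^2$. If $f\in M$ has multidegree $\bm+\be_i$, then $L_a^*f=(m_i+1)^{-1}\partial_{z_a}f$. Proposition \ref{Fock} gives
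$$
\|H_a^*f\|\leq\frac{C\|f\|_F}{(m_i+1)\sqrt{\bm!}}=\frac{C\|f\|}{\sqrt{m_i+1}}.
$$

In general, Lemma \ref{gauge} allows us to assume that $\lambda_{ab}^N=1$ for some $N$ and all $a,b$. On $\mathcal G=\ell^2((\ZZ/N\ZZ)^d)$, the unitaries $W_a\delta_\alpha=\prod_{b<a}\overline{\lambda_{ab}}^{\,\alpha_b}\delta_{\alpha+\be_a}$ satisfy $W_aW_b=\overline{\lambda_{ab}}W_bW_a$. The operators $L_a\otimes W_a$ therefore commute. The unitary $z^\alpha\otimes\xi\otimes\eta\mapsto z^\alpha\otimes\xi\otimes W^\alpha\eta$ carries the untwisted shift of multiplicity $\cE\otimes\mathcal G$ to this tuple. Apply the first case to the graded submodule $M\otimes\mathcal G$, whose off-diagonal corners are $H_a\otimes W_a$.
\end{proof}

For $k=1$, write $Q_n$ for the part of $Q$ in degree $n$. If $\operatorname{rank}Q_n=O(n^{s-1})$, then \eqref{star} gives $C_{ab}\in\cS_p$ for $p>s$. So the conjectures of Arveson and Douglas extend to all rational twists.

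\section{The dichotomy on regular $\Lambda$-polyballs}

In this section, we show that rationality cannot be dispensed with. The obstruction is a single bilinear relation.

\begin{proposition}\label{example}
Consider two rows of variables $(x_1,x_2)$ and $(y_1,y_2)$ such that $x_2y_2=qy_2x_2$ and all other pairs commute. Assume that $q$ is not a root of unity, and let $M$ be the left ideal generated by
$$
f=y_1x_2-(y_1-y_2)x_1.
$$
Then $\liminf_{l\to\infty}\|H_{x_2}\|_{(m-1,l)}\geq1/3000$ for infinitely many $m$.
\end{proposition}

\begin{proof}
Write monomials in the form $y^\beta x^\alpha$. We have
\begin{equation}\label{xf}
x^\alpha f=y_1x^{\alpha+\be_2}-(y_1-q^{\alpha_2}y_2)x^{\alpha+\be_1}.
\end{equation}
For $v\in[0,1]$, put
$$
A_j(v)=\prod_{s=0}^{j-1}(1-q^sv),\qquad G_m(v)=\sum_{j=0}^m\binom mj|A_j(v)|^2.
$$
By \eqref{xf}, the functional $y^\beta x^\alpha\mapsto v^{\beta_2}A_{\alpha_2}(v)$ annihilates $M$. Hence $\xi_l\psi\perp M$, where $\xi_l$ and $\psi$ are the unit vectors
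$$
\xi_l=\frac{(y_1+vy_2)^l}{(1+v^2)^{l/2}},\qquad
\psi=G_m(v)^{-1/2}\sum_{j=0}^m\binom mj\overline{A_j(v)}\,x_1^{m-j}x_2^j.
$$
Up to errors of norm at most $l^{-1/2}$, the vectors $y_1\xi_{l-1}$ and $y_2\xi_{l-1}$ equal $(1+v^2)^{-1/2}\xi_l$ and $v(1+v^2)^{-1/2}\xi_l$, respectively. Multiplying \eqref{xf} by $\xi_{l-1}$, we find that $\dist(\xi_lg,M)\to0$ for
$$
g=x^{\alpha+\be_2}-(1-q^{\alpha_2}v)x^{\alpha+\be_1},\qquad|\alpha|=m-1.
$$
These $m$ vectors span the orthogonal complement of $\psi$ among the forms of degree $m$ in $x$.

The operator $X=L_{x_2}L_{x_2}^*$ multiplies $y^\beta x^\alpha$ by $\alpha_2/m$, and $PXQ=H_{x_2}L_{x_2}^*Q$. Consequently,
\begin{equation}\label{variance}
\liminf_{l\to\infty}\|H_{x_2}\|_{(m-1,l)}\geq\lim_{l\to\infty}\|PX\xi_l\psi\|=\|X\psi-\langle X\psi,\psi\rangle\psi\|.
\end{equation}
The last number is the standard deviation of $j/m$ for the probabilities $\pi_j=\binom mj|A_j(v)|^2/G_m(v)$.

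Write $q=e^{2\pi i\theta}$, let $r$ be a large denominator of a convergent of $\theta$, and take $m=100r$. The points $s\theta$, $0\leq s<r$, are $1/(2r)$-separated modulo $1$. So the $t$-th smallest of the numbers $|1-q^s|$, $1\leq s<r$, is at least $t/r$, and their product is at least $r!/r^r\geq e^{-r}$. Since $|1-q^sv|\geq|1-q^s|/2$, we obtain
$$
\binom mr|A_r(v)|^2\geq(1-v)^2\,100^r(2e)^{-2r}\geq(1-v)^23^r.
$$
Now $G_m(0)=2^m$ and $G_m(1)=1$, so we can choose $v$ with $G_m(v)=2$. Then $\pi_0=1/2$ and $(1-v)^2\leq3^{-r}$. As $|A_j(v)|^2\leq(1-v)^24^j$ for $j\geq1$,
$$
\sum_{1\leq j\leq m/1000}\pi_j\leq3^{-r}(4000e)^{r/10}\leq(2.6/3)^r.
$$
Thus half of the mass is at $j=0$, and nearly all the rest is at $j/m>1/1000$. For large $r$, the right-hand side of \eqref{variance} exceeds $1/3000$.
\end{proof}

\begin{theorem}\label{dichotomy}
Assume that the rows are commutative. Then the following statements are equivalent.
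\begin{enumerate}
\item[(i)] $\Lambda$ is rational.
\item[(ii)] Every graded quotient satisfies \eqref{star}.
\item[(iii)] For every graded quotient $T$, the image of $T$ in $C^*(T)/\cJ_T$ consists of normal, doubly $\Lambda$-commuting elements, that is, $C_{ab}\in\cJ_T$ for all $a,b$.
\item[(iv)] Statement {\rm(iii)} holds for the graded quotients with $\cE=\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{rational} and Lemma \ref{ideal} give (i)$\implies$(ii)$\implies$(iii), and (iii)$\implies$(iv) is trivial.

Suppose that $q=\kappa(a,a';b,b')$ is not a root of unity. Then $a\neq a'$, $b\neq b'$, and the two rows are different. Keep these four variables and one variable from each other row, and delete the rest. Normalize $\Lambda$, using $a'$ and $b'$ as base indices in the two rows. We arrive at the algebra of Proposition \ref{example}, with $x_2=z_a$ and $y_2=z_b$, and with $k-2$ additional central variables. For the left ideal generated by $f$, the number $\|H_a\|_\bm$ does not depend on the degrees in the additional variables. It therefore does not tend to zero as $\min_im_i\to\infty$. By \eqref{ccr}, \eqref{CH} and Lemma \ref{ideal}, $C_{aa}\notin\cJ_T$.
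\end{proof}

\begin{theorem}\label{onerow}
Let $k=1$ and $d\geq4$. Then $\|C_{ab}\|_n=O(1/n)$ for all graded quotients and all $a,b$ if and only if $\Lambda$ is rational.
\end{theorem}

\begin{proof}
One implication is Theorem \ref{rational}. Suppose that $\Lambda$ is not rational. Every cross ratio is a product of triangle products, so we may assume that $\lambda_{12}\lambda_{23}\lambda_{31}$ is not a root of unity. The identity
$$
\kappa(1,2;3,4)\,\kappa(2,3;1,4)\,\kappa(3,1;2,4)=(\lambda_{12}\lambda_{23}\lambda_{31})^{-2}
$$
yields a cross ratio of four distinct indices which is not a root of unity. Delete the other variables, and split these four into the corresponding two rows. Lemma \ref{gauge} and Proposition \ref{example} give a bigraded left ideal $M$ and an index $a$ such that $\|H_a\|_{(m-1,l)}\geq c$ for some pairs $(m,l)$ with $m\to\infty$.

When we return to one row, the squared norm in bidegree $(m,l)$ is multiplied by $m!\,l!/(m+l)!$. The projection $P$ is unchanged, and $(m+l)\|H_a\|_{m+l-1}^2\geq c^2m$. By \eqref{CH}, the sequence $n\|C_{aa}\|_n$ is unbounded.
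\end{proof}

\section{Compactness for irrational twists}

In this section and the next, $k=1$. By passing to leading monomials, one sees that $h(n):=\operatorname{rank}Q_n$ is a polynomial for large $n$. The quotient has {\it dimension at most two} if this polynomial has the form $\varrho n+\varrho_0$. Our goal is the following result.

\begin{theorem}\label{compact}
Let $d\geq3$, and assume that no triangle product of $\Lambda$ is a root of unity. Then every graded quotient of dimension at most two has compact twisted commutators.
\end{theorem}

We begin with a fact about the rotation algebra $A_\theta$, generated by unitaries with $UV=qVU$, where $q=e^{2\pi i\theta}$.

\begin{lemma}\label{lines}
Let $\theta$ be irrational and let $f$ be a nonzero polynomial in $U,V$. The set of $y\in\RR^2$ for which $f(e^{y_1}U,e^{y_2}V)$ is not invertible in $A_\theta$ is contained in a countable union of lines.
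\end{lemma}

\begin{proof}
We use the following result of Avila, Jitomirskaya and Sadel \cite[Theorems 1.2--1.4]{AJS}. Let $A$ be a holomorphic $GL_m(\CC)$-valued function on an annulus. Let $\ell_1(t)\geq\cdots\geq\ell_m(t)$ be the Lyapunov exponents of the cocycle $A$ over the rotation $v\mapsto qv$ of the circle $|v|=e^t$. Then, outside a discrete set of values of $t$, the functions $\ell_j$ are locally affine and the Oseledets splitting is dominated or trivial. In particular, the splitting is continuous.

For such $t$, apply Furman's uniform upper bound for continuous cocycles over uniquely ergodic maps \cite[Theorem 1]{Fu} to each summand and to its inverse. It follows that growth on each summand is uniform. Hence $e^{-s}A$ has an exponential dichotomy whenever $s\notin\{\ell_1(t),\ldots,\ell_m(t)\}$.

We may assume that $f=\sum_{l=0}^mf_l(V)U^l$ with $f_0f_m\neq0$. Discard the finitely many $y_2$ for which $f_0f_m$ has a zero of modulus $e^{y_2}$. This settles the case $m=0$. Represent the simple algebra $A_\theta$ on $\ell^2(\ZZ)$ by $(Uu)_n=u_{n+1}$ and $(Vu)_n=q^nu_n$. In terms of ${\bf u}_n=(e^{ly_1}u_{n+l})_{l=0}^{m-1}$, the equation $f(e^{y_1}U,e^{y_2}V)u=g$ becomes
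$$
e^{y_1}{\bf u}_{n+1}-A(e^{y_2}q^n){\bf u}_n=\left(0,\ldots,0,\ g_n/f_m(e^{y_2}q^n)\right),
$$
where $A$ is the companion matrix. It is uniquely solvable in $\ell^2$ when $e^{-y_1}A$ has an exponential dichotomy. The exceptional $y$ therefore lie on countably many horizontal lines and on the piecewise affine graphs $y_1=\ell_j(y_2)$.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{compact}. Put $X_a=L_aL_a^*$. In positive degrees, these commuting diagonal operators have joint spectrum in the simplex $\Sigma=\{x\in\RR_+^d:\sum x_a=1\}$. We identify $g\in C(\Sigma)$ with $g(X)$. Write $H_{a,n}=H_aQ_n$, and let $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ denote the Hilbert--Schmidt norm and inner product.

\begin{lemma}\label{traces}
The following statements hold.
\begin{enumerate}
\item[(i)] $\sum_a\|H_{a,n}\|_2^2\to(d-2)\varrho$.
\item[(ii)] Let $\chi_1,\ldots,\chi_d$ be smooth real functions on a neighborhood of $\Sigma$ in $\RR^d$, and put $\xi_a=x_a\chi_a$. If $\sum_a\xi_a=0$, then
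$$
\sum_a\langle P\chi_aL_aQ_n,H_{a,n}\rangle=\frac1n\tr(Q_n\dv\xi)+O(1/n).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Q_nL_a^*Q_{n+1}=L_a^*Q_{n+1}$, we have
$$
\langle P\chi_aL_aQ_n,H_{a,n}\rangle=\tr(Q_nL_a^*\chi_aL_a)-\tr(Q_{n+1}\chi_aX_a).
$$
For $\chi_a=1$, the sum over $a$ is $\frac{n+d}{n+1}h(n)-h(n+1)$, which proves (i). In (ii), the last traces add up to zero. The operator $\sum_aL_a^*\chi_aL_a$ multiplies a monomial $z^\alpha$ of degree $n$ by
$$
\sum_a\xi_a\left(x+\frac{\be_a-x}{n+1}\right)=\frac{\dv\xi(x)}{n+1}+O(n^{-2}),\qquad x=\alpha/n.
$$
As $h(n)=O(n)$, part (ii) follows.
\end{proof}

Fix a free ultrafilter $\omega$ on the positive integers. The {\it density of states} is the measure $\nu$ on $\Sigma$ defined by
$$
\int g\,d\nu=\lim_\omega\frac1n\tr(Q_ng).
$$
Its mass is $\varrho$. For nonempty $F\subset\{1,\ldots,d\}$, let $\Sigma_F$ be the set of $x\in\Sigma$ whose support is $F$.

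\begin{lemma}\label{support}
Let $|F|\geq3$. Up to a $\nu$-null set, $\Sigma_F$ is a countable union of Borel sets $B$ with the following property. There is a subspace $\Gamma_B\subset\{\gamma\in\RR^F:\sum\gamma_a=0\}$ of dimension $|F|-2$ such that $\sum\gamma_a\log x_a$ is constant on $B$ for each $\gamma\in\Gamma_B$.
\end{lemma}

\begin{proof}
Fix distinct $a,b,c\in F$. The forms of degree $n$ in $z_a,z_b,z_c$ span a space of dimension $\binom{n+2}2$, which eventually exceeds $h(n)\dim\cE$. So there is a nonzero form $f$ in these variables with $f\otimes\cE\subset M$. The operator $R_f$ of right multiplication by $f$ satisfies $QR_f=0$.

Consider the $C^*$-algebra generated in the Calkin algebra by the right multiplications $R_1,\ldots,R_d$. Their weights show that $R_j^*R_j=R_jR_j^*=X_j$ there, and that $X_j$ is central. Take an irreducible representation in which $X=x$ and $x_ax_bx_c>0$. Then $R_j=\sqrt{x_j}\,u_j$ with unitaries $u_j$, for $j=a,b,c$. The unitaries $U=u_c^*u_a$ and $V=u_c^*u_b$ commute up to a triangle product, and
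$$
R_f=(\sqrt{x_c}\,u_c)^{\deg f}\,\widetilde f\left(\sqrt{x_a/x_c}\,U,\sqrt{x_b/x_c}\,V\right)
$$
for a fixed nonzero polynomial $\widetilde f$. Let $\Omega\subset\{x_ax_bx_c>0\}$ be the open set on which the last factor is invertible in the rotation algebra. If $g\in C_c(\Omega)$ is real, then $g^2\leq CR_fR_f^*$ in every irreducible representation, and hence modulo the compact operators. Thus $gQ$ is compact, and $\nu(\Omega)=0$.

By Lemma \ref{lines}, for $\nu$-almost every $x\in\Sigma_F$ the point $(\log(x_a/x_c),\log(x_b/x_c))$ lies on one of countably many fixed lines. Choose one line for each triple. The resulting conditions on $\log x$ define an affine subspace of $\RR^F/\RR(1,\ldots,1)$. Its dimension is at most one, since otherwise two of the coordinates $\log(x_a/x_c)$, with $c$ fixed, would be independent on it. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
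Since $\omega$ is arbitrary, it suffices to prove that $\lim_\omega\|H_{a,n}\|=0$.

{\it Step 1. The diffuse part.} Let ${\bf H}$ be the Hilbert space ultraproduct of the spaces of Hilbert--Schmidt operators on the sum of the subspaces of degrees $n$ and $n+1$. On this sum, regard $L_a$ as acting from degree $n$ to degree $n+1$, and as zero in degree $n+1$. Then $(H_{a,n})_n$ defines a vector $H_a=[L_a,Q]\in{\bf H}$.

Let ${\bf D}\subset{\bf H}$ be the kernel of the continuous seminorm $|Y|_\infty=\lim_\omega\|Y_n\|$, and let $\Pi$ be the projection onto ${\bf D}$. It commutes with left and right multiplication by bounded sequences. Since a continuous seminorm is weakly lower semicontinuous,
\begin{equation}\label{weak}
(I-\Pi)Y^t\to0\ \text{ weakly, if $Y^t$ is bounded in ${\bf H}$ and }|Y^t|_\infty\to0.
\end{equation}
Set $G_a=\Pi H_a$. We will show that
\begin{equation}\label{goal}
\sum_a\|G_a\|^2\geq(d-2)\varrho.
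\end{equation}
By Lemma \ref{traces}(i), this forces $H_a=G_a\in{\bf D}$, as required.

Left and right multiplication by $C(\Sigma)$ give a representation of $C(\Sigma\times\Sigma)$ on ${\bf H}$. Extend it to bounded Borel functions and denote it by $\varphi(x,x')\cdot Y$, where $x$ is the left variable. We write $1_BY$ and $Y1_B$ for the left and right spectral projections.

Let $Y_a=PX_aQ_{n+1}=H_aL_a^*Q$, so that $[X_a,Q_{n+1}]=Y_a-Y_a^*\in{\bf H}$. For smooth $\chi$, comparison of matrix entries gives
\begin{equation}\label{chain}
[\chi,Q_{n+1}]=\sum_b\chi^{[b]}\cdot[X_b,Q_{n+1}],\qquad\chi^{[b]}(x,x')=\int_0^1\partial_b\chi(x'+s(x-x'))\,ds.
\end{equation}
The same holds in degree $n$. Hence $[\chi,Q]$ has bounded Hilbert--Schmidt norm, and its product with any element of ${\bf D}$, on either side, is zero. Therefore, {\it on ${\bf D}$, left and right multiplication by $Q$ commute with the action of $C(\Sigma\times\Sigma)$.}

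Write $L_a=X_a^{1/2}V_a$ for the polar decomposition, and put $\sigma_a=G_aV_a^*Q$. Then $\Pi Y_a=\sqrt{x_a'}\cdot\sigma_a$, and \eqref{chain} yields
\begin{equation}\label{derivation}
\Pi(P\chi Q_{n+1})=\sum_b\chi^{[b]}\sqrt{x_b'}\cdot\sigma_b.
\end{equation}
Define a positive semidefinite matrix of measures on $\Sigma$ by
$$
\beta_{ab}(B)=\langle1_{\{x=x'\in B\}}\cdot\sigma_b,\sigma_a\rangle.
$$
Since $V_a$ asymptotically commutes with $C(\Sigma)$ in norm, we have $\sigma_a1_B=(G_a1_B)V_a^*Q$. Consequently,
\begin{equation}\label{betaG}
\beta_{aa}(B)\leq\|G_a1_B\|^2.
\end{equation}

{\it Step 2. A limit formula.} Let $\chi^t$ be smooth functions which tend to zero uniformly on $\Sigma$ as $t\to0$. Assume that $\partial_b\chi^t\to\psi_b$ pointwise and boundedly. We claim that
\begin{equation}\label{limit}
\lim_{t\to0}\langle P\chi^tL_aQ,H_a\rangle=\sum_b\int\psi_b\sqrt{x_ax_b}\,d\beta_{ab}.
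\end{equation}
Indeed, inserting $P+Q$ after $\chi^t$, we get
$$
\langle P\chi^tL_aQ,H_a\rangle=\langle\chi^tH_a,H_a\rangle+\langle P\chi^tQ_{n+1},Y_a\rangle.
$$
The first term tends to zero. By \eqref{weak} and \eqref{chain}, we may replace $P\chi^tQ_{n+1}$ by its image under $\Pi$ in the second term. By \eqref{derivation} and dominated convergence, this image converges in norm to a vector $Z$. Moreover,
$$
(x_b-x_b')\cdot\Pi(P\chi^tQ_{n+1})=(\chi^t(x)-\chi^t(x'))\cdot\Pi Y_b\to0,
$$
so $Z$ is carried by the diagonal. Thus $Z=\sum_b1_{\{x=x'\}}\psi_b\sqrt{x_b}\cdot\sigma_b$, and \eqref{limit} follows.

Fix a real $\zeta\in C_c^\infty(\RR)$ with $\zeta(0)=1$, and put $\eta_t(s)=s\zeta(s/t)$. Then $\eta_t\to0$ uniformly, and $\eta_t'\to1_{\{0\}}$ pointwise and boundedly.

{\it Step 3. Directions inside a face.} We prove that
\begin{equation}\label{inner}
\sum_{a\in F}\|G_a1_{\Sigma_F}\|^2\geq(|F|-2)\,\nu(\Sigma_F).
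\end{equation}
We may assume that $|F|\geq3$. Take $B$ and $\gamma\in\Gamma_B$ as in Lemma \ref{support}, and let $\ell(x)=\sum\gamma_a\log x_a-\ell_0$ vanish on $B$. Let $g$ be smooth, with compact support in $\{x:x_a>0\text{ for }a\in F\}$. Apply Lemma \ref{traces}(ii) to $\xi_a=\gamma_a\,g\,\eta_t(\ell)$, and let $t\to0$. Relation \eqref{limit} gives
$$
\int_{\ell=0}g\sum_{a\in F}\frac{\gamma_a^2}{x_a}\,d\nu=\sum_{a,b\in F}\int_{\ell=0}g\,\frac{\gamma_a\gamma_b}{\sqrt{x_ax_b}}\,d\beta_{ab}.
$$
Since $g$ is arbitrary, this is an equality of measures on $B$. Pass to densities with respect to $\nu+\sum\beta_{aa}$. At almost every $x\in B$, the quadratic form of the positive matrix $(\beta_{ab})_{a,b\in F}$ equals the density of $\nu$ on the unit vectors of the real subspace $\{(\gamma_a/\sqrt{x_a})_a:\gamma\in\Gamma_B\}$. This subspace has dimension $|F|-2$, so $\sum_{a\in F}\beta_{aa}\geq(|F|-2)\nu$ on $B$. Lemma \ref{support} and \eqref{betaG} now imply \eqref{inner}.

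{\it Step 4. Directions normal to a face.} Let $B_a=\{x\in\Sigma:x_a=0\}$. We prove that
\begin{equation}\label{outer}
\|G_a1_{B_a}\|^2\geq\nu(B_a).
\end{equation}
For small $t$, apply Lemma \ref{traces}(ii) to
$$
\chi_a=\zeta(x_a/t),\qquad\chi_b=-\frac{\eta_t(x_a)}{\sum_{j\neq a}x_j}\quad(b\neq a).
$$
Here $\dv\xi\to1_{B_a}$ boundedly. For $b\neq a$, relation \eqref{limit} applies to $\chi_b$. The only nonzero limit of a partial derivative is $\psi_a=-1_{B_a}$, and it contributes zero because of the factor $\sqrt{x_a}$. Hence
\begin{equation}\label{nuB}
\nu(B_a)=\lim_{t\to0}\langle P\zeta(X_a/t)L_aQ,H_a\rangle.
\end{equation}

Consider the selfadjoint operator $A=L_a+L_a^*$ and the functions $f_t(s)=s\zeta(s^2/t)$. They tend to zero uniformly, and their divided differences converge pointwise and boundedly to the indicator function of $\{(0,0)\}$. The analogue of \eqref{chain} for $A$ shows that
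$$
[f_t(A),Q]\longrightarrow1_{\{0\}}(A)\,[A,Q]\,1_{\{0\}}(A)\quad\text{in }{\bf H},
$$
where the spectral projections are those of left and right multiplication by $A$ on ${\bf H}$. The limit lies in ${\bf D}$, since $\|f_t\|_\infty\to0$. Also $\|A^2-X_a\|\to0$ as $n\to\infty$, so these spectral projections are given by $1_{B_a}$. Taking the corner from degree $n$ to degree $n+1$, we obtain
$$
[\zeta(X_a/t)L_a,Q]\longrightarrow1_{B_a}H_a1_{B_a}\in{\bf D}.
$$
This vector therefore equals $1_{B_a}G_a1_{B_a}$. Pairing with $H_a=PH_a$ and using \eqref{nuB}, we get $\nu(B_a)=\|1_{B_a}G_a1_{B_a}\|^2$, which proves \eqref{outer}.

Finally, add the inequalities \eqref{inner} and \eqref{outer}:
$$
\sum_a\|G_a\|^2\geq\sum_F\big((|F|-2)+(d-|F|)\big)\nu(\Sigma_F)=(d-2)\varrho.
$$
This is \eqref{goal}.
\end{proof}

\begin{corollary}\label{three}
Let $d=3$. For every twist and every homogeneous left ideal $M\subset\cP_\Lambda$, the twisted commutators of the quotient are compact.
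\end{corollary}

\begin{proof}
For $M=0$ use \eqref{ccr}. Otherwise $h(n)=O(n)$. If $\lambda_{12}\lambda_{23}\lambda_{31}$ is a root of unity, then $\Lambda$ is rational and Theorem \ref{rational} applies. If not, Theorem \ref{compact} applies.
\end{proof}

\section{Failure of the Schatten class estimates}

In this section, we disprove the quantitative conjecture for one twisted row. We first show that small commutators imply good bounds for division. Then we use small divisors to violate these bounds.

Consider $d_0=m+2$ variables $t,v_1,\ldots,v_m,u$, where $t$ is central, the $v_j$ commute, and $uv_j=q_jv_ju$. Given a polynomial $\phi(v)$, let $f$ be the homogenization of $u-\phi(v)$ by means of $t$. Let $D=\deg f$, and let $M$ be the left ideal generated by $f$. Put
$$
\epsilon_n^2=\Big\|\sum_aH_{a,n}H_{a,n}^*\Big\|,\qquad E(n)=\sum_{l\leq n}\epsilon_l^2.
$$
For a polynomial $g$ in $v$ and $u$, let $|g|$ be the $\ell^2$-norm of its coefficients.

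\begin{lemma}\label{stable}
Assume that $\epsilon_n\to0$. There is $C$ such that, whenever $g\neq0$, $\deg g\leq R$, and $1\leq R\leq N$,
$$
\log\frac{|g|}{|g\cdot(u-\phi)|}\leq C\left(1+\frac{R^2}N\right)+E(CN).
$$
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the best constant such that $\|G\|\leq\gamma_n\|Gf\|$ for all forms $G$ of degree $n$. On the part of $M$ of degree $l+1$,
$$
\sum_aL_aPL_a^*=I-\sum_aH_aH_a^*\geq1-\epsilon_l^2.
$$
Take $n$ large and $l=n+D-1$. We can then write $Gf=\sum z_aG_af$ with $\sum\|G_af\|^2\leq(1-\epsilon_l^2)^{-1}\|Gf\|^2$. Cancelling $f$, we get $G=\sum z_aG_a$, so $\|G\|^2\leq\sum\|G_a\|^2$. Thus $\gamma_n^2\leq(1-\epsilon_l^2)^{-1}\gamma_{n-1}^2$, and therefore $\log\gamma_n\leq C+E(n+D)$.

Homogenize $g$ to degree $R$, and multiply it on the left by $(tv_1\cdots v_mu)^N$. Call the result $G$. The moduli of the coefficients of $G$ and $Gf$ are those of $g$ and $g\cdot(u-\phi)$. Moreover,
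$$
1\leq\|z^{\alpha+(N,\ldots,N)}\|^2\,\frac{(d_0N+|\alpha|)!}{(N!)^{d_0}N^{|\alpha|}}\leq e^{|\alpha|^2/N}.
$$
Using this for $|\alpha|=R$ and $|\alpha|=R+D$, we obtain
$$
\gamma_{d_0N+R}\geq\frac{\|G\|}{\|Gf\|}\geq e^{-(R+D)^2/2N}\frac{|g|}{|g\cdot(u-\phi)|},
$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{adjoin}
Adjoin $s\geq0$ further variables, with an arbitrary extension of the twist, and consider the quotient by the left ideal generated by $f$ in $d=d_0+s$ variables. Its twisted commutators are compact if and only if $\epsilon_n\to0$. If they belong to $\cS_p$, where $p\geq1$, then
$$
E(n)\leq C\left(1+n^{1-(s+1)/p}\right)\log n,\qquad n\geq2.
$$
\end{lemma}

\begin{proof}
The space is the orthogonal sum of blocks indexed by $(\beta,l)$. Such a block consists of the products $z^\beta G$, where $z^\beta$ is a monomial in the new variables and $G$ is a form of degree $l$ in the old ones. The ideal splits accordingly. For a new variable, $H_a=0$. For an old one, $H_a$ acts on the block as the old $H_{a,l}$ multiplied by a scalar of modulus $\sqrt{(l+1)/(l+|\beta|+1)}$. This proves the first assertion.

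Each $C_{aa}$ preserves the blocks. There are at least $cl^s$ blocks with $|\beta|\leq l$, and on each of them $\sum_a\|C_{aa}\|\geq\epsilon_l^2/2-C/l$, by \eqref{ccr} and \eqref{CH}. Hence membership in $\cS_p$ implies
$$
\sum_{l\geq1}l^s\left(\epsilon_l^2-C/l\right)_+^p<\infty.
$$
By H\"older's inequality, $\sum_{n\leq l<2n}\epsilon_l^2\leq C(1+n^{1-(s+1)/p})$. Now sum over dyadic intervals.
\end{proof}

Our test polynomials come from a telescoping sum. Write ${\bf q}^jv=(q_1^jv_1,\ldots,q_m^jv_m)$. For a fixed integer $K$, put $B_j(v)=\prod_{l=j}^{K-1}\phi({\bf q}^lv)$. For any polynomial $\psi(v)$,
\begin{equation}\label{telescope}
g=\psi\sum_{j=1}^KB_ju^{j-1}\quad\text{satisfies}\quad g\cdot(u-\phi)=\psi\,(u^K-B_0).
\end{equation}

Recall that the irrationality exponent of an irrational number $\theta$ is $\mu=1+\limsup(\log r'/\log r)$, where $r<r'$ run over the pairs of consecutive denominators of its convergents. Liouville numbers are those with $\mu=\infty$.

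\begin{theorem}\label{Liouville}
Let $d\geq3$, and let $\lambda_{12}\lambda_{23}\lambda_{31}=e^{2\pi i\theta}$, where $\theta$ is irrational with irrationality exponent $\mu>2$. Consider the quotient by the left ideal generated by $z_1+z_2+z_3$. Its twisted commutators are compact, but they do not all belong to $\cS_p$ if
$$
1\leq p<(d-2)\mu/2.
$$
In particular, if $\theta$ is a Liouville number, then some $C_{aa}$ is compact and lies in no Schatten class.
\end{theorem}

\begin{proof}
Normalize $\Lambda$ with base variable $z_1$, relabel, and change signs. We are then in the setting above, with $m=1$, $\phi(v)=1-v$, $q=e^{2\pi i\theta}$, and $s=d-3$. Corollary \ref{three} gives $\epsilon_n\to0$, and Lemma \ref{adjoin} gives compactness.

Let $r<K$ be large consecutive denominators of $\theta$. As before, put $A_j(v)=\prod_{l<j}(1-q^lv)$, and let $\|\cdot\|_\infty$ be the supremum norm on $\TT$.

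First, $\|A_K\|_\infty\leq K^C$. Indeed, there is a primitive $K$-th root of unity $w$ with $|q^l-w^l|\leq2\pi/K$ for $l<K$. Given $v\in\TT$, omit the index $l$ for which $|1-w^lv|$ is least. The product of the other numbers $|1-w^lv|$ is at most $K$, and the sum of their reciprocals is at most $CK\log K$. The bound follows.

Next, take $j=\lfloor K/2\rfloor$. The function $\log|A_j|$ has mean zero on $\TT$, so its maximum is at least half the modulus of any of its Fourier coefficients. Since $\dist(r\theta,\ZZ)<1/K$, the coefficient of index $r$ gives
$$
\log\|A_j\|_\infty\geq\frac1{4r}\left|\frac{1-q^{rj}}{1-q^r}\right|\geq\frac j{2\pi r}\geq\frac K{20r}.
$$

Use \eqref{telescope} with $\psi=1$. Here $B_0=A_K$, and $B_{K-j}$ is a rotation of $A_j$. Thus $|g|\geq K^{-1/2}e^{K/20r}$ and $|g\cdot(u-\phi)|\leq1+K^C$. Apply Lemma \ref{stable} with $R=K$, and with $N$ a sufficiently large fixed multiple of $rK$. We obtain
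\begin{equation}\label{lower}
E(CrK)\geq\frac K{40r}-C\log K.
\end{equation}
If $2<\mu'<\mu$, then $K\geq r^{\mu'-1}$ for infinitely many pairs, and for these $K/r\geq(rK)^{1-2/\mu'}$. Suppose that the commutators are in $\cS_p$. Comparing \eqref{lower} with Lemma \ref{adjoin}, we get $1-2/\mu'\leq1-(d-2)/p$. Let $\mu'\to\mu$.
\end{proof}

Almost every $\theta$ has $\mu=2$. To treat typical twists we use two frequencies and a polynomial $\phi$ whose zero set in $\TT^2$ is curved. The ergodic sums of $\log|\phi|$ then grow like a power, for the same reason as the discrepancy of a toral translation relative to a convex body (see \cite{DF}).

\begin{theorem}\label{ae}
There is an absolute constant $\sigma>0$ with the following property. For almost every $(\lambda_{41},\lambda_{42},\lambda_{43})\in\TT^3$, every $d\geq4$, and every twist which has these three entries and satisfies $\lambda_{12}=\lambda_{13}=\lambda_{23}=1$, there is a quotient by one quadratic relation whose twisted commutators do not all belong to $\cS_p$ if
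$$
1\leq p<(1+\sigma)(d-3).
$$
In particular, the range $p>d$ fails for all sufficiently large $d$.
\end{theorem}

\begin{proof}
Normalize with base variable $z_1$. We are in the setting above, with $m=2$ and $s=d-4$, and ${\bf q}=(e^{2\pi i\theta_1},e^{2\pi i\theta_2})$ is uniformly distributed on $\TT^2$. Take
$$
\phi(v)=(1-v_2/2)\,(1-v_1b(v_2)),\qquad b(v_2)=\frac{v_2-1/2}{1-v_2/2}.
$$
This is a quadratic polynomial. By Lemma \ref{adjoin}, it suffices to prove the following for almost every $\theta$: if $\epsilon_n\to0$, then $E(n)\geq n^{\sigma_0}$ for infinitely many $n$, where $\sigma_0>0$ is absolute. Below, all constants in exponents are absolute.

{\it Step 1. Fourier coefficients.} The function $F=\log|\phi|$ is in $L^2(\TT^2)$ and has mean zero. For $n\geq1$, we have $\widehat F(n,l)=-\widehat{b^n}(l)/2n$. Choose a smooth nonzero function $\vartheta\geq0$ supported in an arc on which the second derivative of $\arg b$ does not vanish. By van der Corput's lemma, all Fourier coefficients of $\vartheta b^n$ are $O(n^{-1/2})$. Since $\langle b^n,\vartheta b^n\rangle=\int\vartheta$, we get $\sum_l|\widehat{b^n}(l)|\geq c\sqrt n$. The bound $|(b^n)'|\leq3n$ and the Cauchy--Schwarz inequality allow us to restrict this sum to $0\leq l\leq Cn$. As $\|b^n\|_{L^2}=1$, at least $cn$ of the remaining terms exceed $cn^{-1/2}$.

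Consequently, for large $J$, there are at least $cJ^2$ vectors ${\bf l}\in\ZZ^2$ with $|{\bf l}|\leq CJ$ and $|\widehat F({\bf l})|\geq cJ^{-3/2}$. For at least half of them, the greatest common divisor of the coordinates is bounded by a constant. So we may assume that they are pairwise nonproportional. The events $\dist({\bf l}\cdot\theta,\ZZ)<J^{-7/4}$ are then pairwise independent, and each has probability $2J^{-7/4}$. By Chebyshev's inequality, the probability that none occurs is $O(J^{-1/4})$. By the Borel--Cantelli lemma, for almost every $\theta$, one of them occurs whenever $J$ is a sufficiently large power of $2$.

Almost every $\theta$ also satisfies $\dist({\bf l}\cdot\theta,\ZZ)\geq c|{\bf l}|^{-3}$ for ${\bf l}\neq0$. By the Erd\H os--Tur\'an--Koksma inequality, any $\rho^{-C}$ consecutive powers of ${\bf q}$ are then $\rho$-dense in $\TT^2$, for small $\rho$. Fix $\theta$ with both properties, and a large power $J$ of $2$.

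{\it Step 2. Large ergodic sums of both signs.} Put $S_j(v)=\sum_{l<j}F({\bf q}^lv)$ and $r=\lfloor J^{7/4}/2\rfloor$. The vector ${\bf l}$ found in Step 1 gives $\|S_r\|_{L^1}\geq|\widehat{S_r}({\bf l})|\geq cJ^{1/4}$. Also, $S_r$ has mean zero and $\|S_r\|_{L^2}\leq CJ^{7/4}$. Hence, with $\Delta=c'J^{1/4}$ for a small constant $c'>0$, each of the sets $\{\pm S_r>2\Delta\}$ has measure at least $cJ^{-3}$.

The set $\{|\phi|<J^{-6}\}$ has measure $O(J^{-6})$. Each of the two sets therefore contains a point $v$ with $|\phi({\bf q}^lv)|\geq J^{-6}$ for all $l<r$. On the ball of radius $J^{-8}$ about such a point, $S_r$ varies by at most $1$. By the density of the orbit, there are an integer $j$ with $r<j\leq J^C$ and a ball $W\subset\TT^2$ of radius $J^{-9}$ such that
$$
S_r(v)<-\Delta,\qquad S_r({\bf q}^jv)>\Delta,\qquad v\in W.
$$
Set $K=j+r$. In the notation of \eqref{telescope}, these inequalities imply
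\begin{equation}\label{valley}
|B_r|\geq e^\Delta|B_0|,\qquad|B_j|\geq e^\Delta\quad\text{on }W.
\end{equation}

{\it Step 3. Localization.} Let $w$ be the center of $W$, and put
$$
\psi(v)=\left(\frac{(1+\bar w_1v_1)(1+\bar w_2v_2)}4\right)^{R_0}.
$$
We have $|B_0|\leq3^K$ on $\TT^2$, and $|\psi|\leq e^{-cR_0J^{-18}}$ off $W$. On the other hand, $\int|\psi|^2\geq c/R_0$. If $R_0$ is a sufficiently large fixed power of $J$, it follows that at least half of the integral of $|\psi|^2(1+|B_0|^2)$ comes from $W$. For the polynomial $g$ in \eqref{telescope}, relation \eqref{valley} yields
$$
|g|^2\geq\int_W|\psi|^2\left(|B_r|^2+|B_j|^2\right)\geq\frac{e^{2\Delta}}2\int_{\TT^2}|\psi|^2\left(1+|B_0|^2\right)=\frac{e^{2\Delta}}2\,|g\cdot(u-\phi)|^2.
$$
The degree of $g$ is at most $R=J^C$. Lemma \ref{stable}, with $N=R^2$, now gives $E(J^{C'})\geq cJ^{1/4}$ for all large powers $J$ of $2$, with $C'$ absolute. This is the required estimate.
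\end{proof}

\end{document}
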